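\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cS{\mathfrak{S}}
\def\eps{\varepsilon}
\def\bsigma{{\boldsymbol{\sigma}}}
\def\hsigma{\hat{\sigma}}

\title{A counting proof of the $S$-adic characterization\\ of minimal dendric shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A shift space is dendric if all its extension graphs are trees.
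Gheeraert and Leroy proved that a sequence of dendric return morphisms generates a minimal dendric shift exactly when it is primitive and labels infinite paths in two finite graphs.
We give a short self-contained proof of this theorem.
The existence of the two paths amounts to the connectedness of two graphs on the alphabet.
This connectedness makes the sum of the multiplicities non-negative on every finite prefix-closed or suffix-closed set of factors, and an infinite descent then shows that all multiplicities vanish.

\medskip
\noindent\textbf{Keywords:} dendric shifts, $S$-adic representations, return words, multiplicity.
\end{abstract}

\section{Introduction}

The extension graph of a factor $u$ of a shift space records the pairs of letters $(a,b)$ for which $aub$ is again a factor.
The shift space is called dendric when all these bipartite graphs are trees.
This condition was isolated by \citet{acyclic}, who called the corresponding languages tree sets.
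It is satisfied by Sturmian shifts, by Arnoux-Rauzy shifts and by codings of regular interval exchanges.

Derivation by return words \citep{Durand:1998} turns a minimal dendric shift into another one over an alphabet of the same size \citep{bifix_decoding}.
Every minimal dendric shift is therefore generated by a sequence of return morphisms on a fixed alphabet $\cA$.
The converse problem is to recognize the sequences that generate a dendric shift.
It was solved for three letters by \citet{GLL} and for any alphabet by \citet{GL}.
With a family $\cS$ of return morphisms, the latter associate two labeled graphs $\cG^L(\cS)$ and $\cG^R(\cS)$, whose vertices are the trees on $\cA$, and they prove the following.

\begin{thm}[\citealp{GL}]\label{T:main}
Let $\bsigma=(\sigma_n)_{n\geq 0}$ be an $\cS$-adic representation of a shift space $X$, where $\cS$ is a family of dendric return morphisms from $\cA^*$ to $\cA^*$.
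The following are equivalent.
\begin{enumerate}
\item $X$ is a minimal dendric shift over $\cA$.
\item $\bsigma$ is primitive and labels an infinite path in each of $\cG^L(\cS)$ and $\cG^R(\cS)$.
\end{enumerate}
\end{thm}

The words ``over $\cA$'' are implicit in the original statement and cannot be omitted (Remark~\ref{R:alphabet}).

The original proof, which is the only one we know of, follows the shape of the extension graphs through each morphism.
It uses a criterion of \citet{GLL} for the images of a factor to be dendric, the theorem on derived shifts quoted above, and the stabilization of special factors from \citet{DP:2021}.
It then develops a theory of colored multi-cliques, which are split step by step into trees, and it concludes by a comparison with images of Arnoux-Rauzy shifts.

We use none of these ingredients.
Let $G^L(X)$ be the graph on $\cA$ in which two letters are adjacent when they are left extensions of arbitrarily long common words, and define $G^R(X)$ symmetrically.
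We check that the two paths of Theorem~\ref{T:main} only express the connectedness of these graphs, and we prove the following statement, in which minimality plays no role.

\begin{thm}\label{T:connected}
Let $X$ be a shift space with an $\cS$-adic representation, where $\cS$ is as in Theorem~\ref{T:main}.
Then $X$ is a dendric shift over $\cA$ if and only if $G^L(X)$ and $G^R(X)$ are connected.
\end{thm}

The idea is to retain a single integer from each extension graph, its multiplicity.
If $G^L(X)$ is connected, the multiplicities have a non-negative sum on every finite prefix-closed set of factors, because this sum is the cycle rank of a connected graph.
If $G^R(X)$ is connected, the same holds for suffix-closed sets.
Together, these two inequalities show that a word of non-zero multiplicity at one level of the representation produces a shorter one at the next level.
Hence there is no such word.

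Several of our tools come from earlier work.
The graphs $G^L(X)$ and $G^R(X)$, the action of return morphisms on them, and the idea of lifting spanning trees are due to \citet{GL}, who consider them for eventually dendric shifts.
Lemmas~\ref{L:decoding}, \ref{L:dendric connected}, \ref{L:image} and~\ref{L:lifting} have counterparts in their paper, and we prove them from scratch.
Multiplicities and their link with factor complexity go back to \citet{Cassaigne}.
Telescoping sums over a tree of factors are a standard way to count return words \citep{BPS,acyclic,DP:2015}, and \citet{GGLS} also reach dendricity through multiplicities, for a different characterization.
What we believe to be new is the descent (Proposition~\ref{P:descent}), together with the one-step proof of Lemma~\ref{L:lifting}, which shows that the connectedness condition in the definition of $\cG^L(\cS)$ and $\cG^R(\cS)$ is automatic.

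Section~\ref{S:definitions} fixes the notation and Section~\ref{S:images} describes the factors of the image of a shift under a return morphism.
The two inequalities are proved in Section~\ref{S:graphs}.
In Section~\ref{S:action}, we study the effect of one morphism on the graphs and on the multiplicities.
Both theorems are deduced in Section~\ref{S:characterization}.

\section{Definitions}\label{S:definitions}

\subsection{Words and shift spaces}

Throughout, $\cA$ is an alphabet with $d\geq 2$ letters and $\eps$ is the empty word.
We write $|u|$ for the length of a word $u$ and $|u|_w$ for the number of occurrences of $w$ in $u$.
A set of words is \emph{prefix-closed} (resp., \emph{suffix-closed}) if it contains all the prefixes (resp., suffixes) of its elements.

A \emph{shift space} is a non-empty closed shift-invariant set $X\subseteq\cA^\Z$.
Its \emph{language} $\cL(X)$ consists of the finite factors of its points.
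Those of length $n$ form the set $\cL_n(X)$, of cardinality $p_X(n)$, and those of length less than $n$ form the set $\cL_{<n}(X)$.
The shift is \emph{over} $\cA$ if every letter belongs to $\cL(X)$.
It is \emph{minimal} if all its points have the same factors or, equivalently, if each word of $\cL(X)$ occurs in all long enough words of $\cL(X)$.

A \emph{graph on} $\cA$ is a simple graph with vertex set $\cA$.
We identify it with its set of edges, which are two-element subsets of $\cA$.

\subsection{Extension graphs and multiplicities}

Let $F$ be a set of words that contains the factors of its elements, and let $u\in F$.
We put
\[
E^L_F(u)=\{a\in\cA\mid au\in F\},\qquad E^R_F(u)=\{b\in\cA\mid ub\in F\}.
\]
The \emph{extension graph} $\cE_F(u)$ is the bipartite graph on the disjoint union of these two sets whose edges are the pairs $(a,b)$ with $aub\in F$.
If it is a tree, $u$ is \emph{dendric} in $F$.
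When $F=\cL(X)$, we use the index $X$, and we call $X$ \emph{dendric} if all the words of $\cL(X)$ are.

For a finite graph $H$, let $\rho(H)$ be the number of edges minus the number of vertices plus one.
If $H$ is connected, then $\rho(H)\geq 0$, with equality exactly for trees.
If $H$ is acyclic and $\rho(H)=0$, then $H$ is a tree.

The \emph{multiplicity} of $u\in\cL(X)$ is $m_X(u)=\rho(\cE_X(u))$, and $u$ is \emph{neutral} if $m_X(u)=0$.
Thus dendric words are neutral.
For a finite set $Q\subseteq\cL(X)$, we write $m_X(Q)=\sum_{u\in Q}m_X(u)$.

\section{Factors in morphic images}\label{S:images}

\begin{defi}
An injective morphism $\sigma:\cA^*\to\cA^*$ is a \emph{return morphism} for a non-empty word $w$ if, for each letter $a$, the word $w$ occurs exactly twice in $\sigma(a)w$, as a prefix and as a suffix.
We then put
\[
\hsigma(v)=\sigma(v)w\qquad(v\in\cA^*)
\]
and we let $\cL(\sigma)$ be the set of factors of the words $\hsigma(a)$, $a\in\cA$.
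The morphism is \emph{dendric} if every $u\in\cL(\sigma)$ with $|u|_w=0$ is dendric in $\cL(\sigma)$.
\end{defi}

One such word $w$ is fixed for each return morphism.
\citet{GL} take the longest one, but our arguments apply to any choice.
The \emph{image} $\sigma\cdot X$ of a shift space $X$ consists of all the shifts of the sequences $\sigma(x)$, $x\in X$.

By induction on $|v|$, the word $w$ is a prefix of $\hsigma(v)$.
So $\hsigma(v_1\cdots v_n)$ is a chain of the words $\hsigma(v_1),\dots,\hsigma(v_n)$, in which consecutive words overlap on $w$.
This description is invariant under reversal, and the mirror images of the words $\hsigma(a)$ define a return morphism for the mirror image of $w$.
Every statement below about left extensions therefore has a right version, with the same proof.

\begin{lem}\label{L:decoding}
Let $X$ be a shift space, $\sigma$ a return morphism for $w$ and $Y=\sigma\cdot X$.
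\begin{enumerate}
\item\label{I:bijection}
The map $\hsigma$ is a bijection from $\cL_n(X)$ onto the set of words $u\in\cL(Y)$ that begin and end with $w$ and satisfy $|u|_w=n+1$.
The factor of $\hsigma(v_1\cdots v_n)$ that runs from the $i$-th to the $(j+1)$-th occurrence of $w$ is $\hsigma(v_i\cdots v_j)$.
\item\label{I:finite}
For each $n$, only finitely many $u\in\cL(Y)$ satisfy $|u|_w\leq n$.
\item\label{I:initial}
If $X$ is over $\cA$ and $\sigma$ is dendric, every $u\in\cL(Y)$ with $|u|_w=0$ is dendric in $\cL(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in X$.
Since $w$ is a prefix of $\sigma(v)$ for all long enough $v$, an occurrence of $w$ starts at the beginning of each block $\sigma(x_i)$ of $\sigma(x)$.
There is no other occurrence, because one that starts in the block $\sigma(x_i)$ lies within $\sigma(x_i)w$.
As $\sigma$ is injective, the first two items follow.

For the third, take an occurrence of $aub$ in some $\sigma(x)$, with the letter $a$ in the block $\sigma(x_i)$.
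The occurrence of $w$ at the beginning of the next block starts after $a$ and is not contained in $u$, so it does not end before $b$.
Thus $aub$ is a factor of $\hsigma(x_i)$.
Conversely, $\cL(\sigma)\subseteq\cL(Y)$ since $X$ is over $\cA$.
Hence $\cE_Y(u)=\cE_{\cL(\sigma)}(u)$, which is a tree.
\end{proof}

\section{Two graphs controlling the multiplicities}\label{S:graphs}

\begin{defi}
For a shift space $X$ and $n\geq 0$, let $G^L_n(X)$ be the graph on $\cA$ in which distinct letters $a,b$ are adjacent if $a,b\in E^L_X(v)$ for some $v\in\cL_n(X)$.
We put $G^L(X)=\bigcap_{n}G^L_n(X)$.
The graphs $G^R_n(X)$ and $G^R(X)$ are defined in the same way from right extensions.
\end{defi}

The graphs $G^L_n(X)$ decrease with $n$, so they equal $G^L(X)$ for all large $n$.
If $X$ is over $\cA$, then $G^L_0(X)$ is complete.
If $G^L(X)$ is connected, then $X$ is over $\cA$, since no letter is isolated.

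\begin{lem}\label{L:dendric connected}
If $X$ is a dendric shift over $\cA$, then $G^L(X)$ and $G^R(X)$ are connected.
\end{lem}

\begin{proof}
Let $a,b\in E^L_X(v)$ with $|v|=n$.
Two left vertices of $\cE_X(v)$ with a common neighbor $c$ both belong to $E^L_X(vc)$.
A path from $a$ to $b$ in $\cE_X(v)$ thus gives a path from $a$ to $b$ in $G^L_{n+1}(X)$.
By induction, every $G^L_n(X)$ is connected.
\end{proof}

Let now $X$ be a shift space over $\cA$ and let $Q\subseteq\cL(X)$ be finite, non-empty and prefix-closed.
We define
\[
\partial Q=\{ub\in\cL(X)\setminus Q\mid u\in Q,\ b\in\cA\}
\]
and we let $H(Q)$ be the bipartite graph on the disjoint union of $\cA$ and $\partial Q$ whose edges are the pairs $(a,u)$ with $au\in\cL(X)$.
It is a generalized extension graph of $\eps$ in the sense of \citet{acyclic}.
With $\lambda(u)=\#E^L_X(u)-1$, the definition of the multiplicity reads
\[
m_X(u)=\sum_{b\in E^R_X(u)}\lambda(ub)-\lambda(u).
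\]
Summing over $u\in Q$, the terms cancel except for $\eps$ and the words of $\partial Q$.
Since $\lambda(\eps)=d-1$, we obtain
\begin{equation}\label{Eq:sum}
m_X(Q)=\sum_{u\in\partial Q}\lambda(u)-(d-1)=\rho(H(Q)).
\end{equation}

\begin{prop}\label{P:inequality}
Let $X$ be a shift space such that $G^L(X)$ (resp., $G^R(X)$) is connected.
\begin{enumerate}
\item\label{I:inequality}
We have $m_X(Q)\geq 0$ for every finite prefix-closed (resp., suffix-closed) set $Q\subseteq\cL(X)$.
\item\label{I:neutral}
If all the words of $\cL(X)$ are neutral, then $X$ is dendric.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Q$ is non-empty.
If $\{a,b\}\in G^L(X)$, there is a word $v\notin Q$ with $av,bv\in\cL(X)$.
It has a prefix in $\partial Q$, and this prefix is a common neighbor of $a$ and $b$ in $H(Q)$.
All the letters are therefore in one component of $H(Q)$.
Each word of $\partial Q$ is adjacent to a letter, so $H(Q)$ is connected, and~\eqref{Eq:sum} gives the first item.

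For the second, let $Q$ be the set of prefixes of a word $u\in\cL(X)$.
Then $\rho(H(Q))=m_X(Q)=0$, so $H(Q)$ is a tree.
Renaming each right vertex $b$ as $ub$ makes $\cE_X(u)$ a subgraph of $H(Q)$.
Thus $\cE_X(u)$ is acyclic, and it is a tree because $m_X(u)=0$.
\end{proof}

\section{Action of return morphisms}\label{S:action}

In this section, $\sigma$ is a return morphism for $w$, $X$ is a shift space and $Y=\sigma\cdot X$.

\subsection{Action on $G^L(X)$ and $G^R(X)$}

If $a$ and $b$ are distinct letters, $\hsigma(a)$ is not a factor of $\hsigma(b)$, because these words are distinct and contain $w$ only at their two ends.
This justifies the following definition.

\begin{defi}
For distinct letters $a,b$, let $\hat s(a,b)$ be the longest common suffix of $\hsigma(a)$ and $\hsigma(b)$.
It is preceded in these two words by distinct letters $a'$ and $b'$, and we put $\sigma^L(\{a,b\})=\{a',b'\}$.
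For a graph $G$ on $\cA$, we put $\sigma^L(G)=\{\sigma^L(e)\mid e\in G\}$.
The map $\sigma^R$ is defined likewise from the letters that follow the longest common prefix.
\end{defi}

\begin{ex}
The morphism $\sigma:0\mapsto 0,\ 1\mapsto 01,\ 2\mapsto 021$ is a return morphism for $0$, and the words $\hsigma(a)$ are $00$, $010$ and $0210$.
The map $\sigma^L$ sends $\{0,1\}$ and $\{0,2\}$ to $\{0,1\}$, and it sends $\{1,2\}$ to $\{0,2\}$.
The map $\sigma^R$ fixes the three pairs.
\end{ex}

\begin{lem}\label{L:image}
We have $\sigma^L(G^L_n(X))\subseteq G^L_{n+1}(Y)$ for all $n$, and $G^L(Y)\subseteq\sigma^L(G^L(X))$.
The same holds on the right.
\end{lem}

\begin{proof}
Let $a,b\in E^L_X(v)$ be distinct, with $|v|=n$, and write $\hat s(a,b)=sw$.
The words $\hsigma(av),\hsigma(bv)\in\cL(Y)$ end with $a's\hsigma(v)$ and $b's\hsigma(v)$, where $\{a',b'\}=\sigma^L(\{a,b\})$.
Since $|\hsigma(v)|>n$, the first inclusion follows.

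Now choose $n$ with $G^L_n(X)=G^L(X)$ and let $\{a',b'\}\in G^L(Y)$.
There are arbitrarily long words $u$ with $a'u,b'u\in\cL(Y)$.
Passing to a prefix, we may assume by Lemma~\ref{L:decoding} that $u$ ends with $w$ and that $|u|_w=n+1$.
Then $u=s\hsigma(v)$ for some word $s$ and some $v\in\cL_n(X)$.
Extend $a'u$ to the left within $\cL(Y)$, stopping as soon as it begins with $w$.
The resulting word contains $n+2$ occurrences of $w$ and ends with $\hsigma(v)$.
It is therefore $\hsigma(av)=\sigma(a)\hsigma(v)$ for some $a\in E^L_X(v)$, and $\sigma(a)$ ends with $a's$.
In the same way, there is $b\in E^L_X(v)$ such that $\sigma(b)$ ends with $b's$.
Hence $\{a,b\}$ is an edge of $G^L(X)$ whose image is $\{a',b'\}$.
\end{proof}

\begin{defi}\label{D:valid}
Let $T$ and $T'$ be trees on $\cA$.
The triplet $(T',\sigma,T)$ is \emph{left valid} if
\begin{enumerate}
\item[(V1)] $\sigma^L(T)=T'$;
\item[(V2)] for all distinct letters $a,b$, the letters $c$ such that $\hsigma(c)$ ends with $\hat s(a,b)$ induce a connected subgraph of $T$.
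\end{enumerate}
\emph{Right valid} triplets are defined with $\sigma^R$ and with prefixes.
\end{defi}

\begin{rem}
This is the definition of \citet[Section~7.2]{GL}, written out for trees.
Their image of $T$ has a clique for each edge $e$ and each longest common suffix $s$ of two images of letters.
It consists of the letters that precede the suffix $s$ in the words $\sigma(a)$, $a\in e$.
This clique carries an edge only when $sw=\hat s(e)$, and the edge is then $\sigma^L(e)$.
So their condition on the image is (V1).
Their condition on induced subgraphs is (V2), and their other requirements hold for all trees.
\end{rem}

\begin{lem}\label{L:lifting}
Let $G$ be a graph on $\cA$ and let $T'\subseteq\sigma^L(G)$ be a tree on $\cA$.
There is a tree $T\subseteq G$ on $\cA$ such that $(T',\sigma,T)$ is left valid.
The same holds on the right.
\end{lem}

\begin{proof}
Choose one preimage in $G$ for each edge of $T'$.
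These $d-1$ edges form a graph $T$ that $\sigma^L$ maps bijectively onto $T'$.

Consider a walk $a_0,\dots,a_k$ in $T$, with $k\geq 1$ and no repeated edge.
Let $t$ be the longest common suffix of $\hsigma(a_0),\dots,\hsigma(a_k)$.
It is a proper suffix of each $\hsigma(a_i)$, and the letters $c_i$ that precede it in these words are not all equal.
Whenever $c_{i-1}\neq c_i$, we have $\{c_{i-1},c_i\}=\sigma^L(\{a_{i-1},a_i\})$.
After deleting its stationary steps, $c_0,\dots,c_k$ is thus a walk in the tree $T'$ with at least one edge and no repeated edge.
Hence $c_0\neq c_k$, that is,
\[
a_0\neq a_k\qquad\text{and}\qquad t=\hat s(a_0,a_k).
\]
The first relation shows that $T$ has no cycle, so $T$ is a tree.
The second shows that every common suffix of $\hsigma(a_0)$ and $\hsigma(a_k)$ is a suffix of all the $\hsigma(a_i)$, which gives (V2).
\end{proof}

\subsection{Action on the multiplicities}

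The set
\[
Q_n=\{u\in\cL(Y)\mid |u|_w\leq n\}
\]
is finite, prefix-closed and suffix-closed.

\begin{lem}\label{L:transfer}
If $X$ and $Y$ are over $\cA$, then $m_Y(Q_n)=m_X(\cL_{<n}(X))$ for all $n\geq 1$.
\end{lem}

\begin{proof}
The set $\partial Q_n$ consists of the words of $\cL(Y)$ that end with $w$ and contain it $n+1$ times.
We count the edges $(a,u)$ of $H(Q_n)$ by means of Lemma~\ref{L:decoding}.
The words $au$ that begin with $w$ are the $p_X(n+1)$ words $\hsigma(v)$, $v\in\cL_{n+1}(X)$.
The other words $au$ are the elements of $\partial Q_n$ that do not begin with $w$, and there are $\#\partial Q_n-p_X(n)$ of them.
As $H(Q_n)$ has $d+\#\partial Q_n$ vertices, \eqref{Eq:sum} gives
\[
m_Y(Q_n)=p_X(n+1)-p_X(n)-d+1.
\]
By~\eqref{Eq:sum} again, this is also $m_X(\cL_{<n}(X))$, since $H(\cL_{<n}(X))$ has $p_X(n+1)$ edges and $d+p_X(n)$ vertices.
\end{proof}

The next result is the main step of the proof, and the only one in which the left and right sides interact.

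\begin{prop}\label{P:descent}
Assume that $\sigma$ is dendric, that $X$ is over $\cA$, and that $G^L(Y)$ and $G^R(Y)$ are connected.
If $\cL(Y)$ contains a non-neutral word, then $\cL(X)$ contains a strictly shorter non-neutral word.
\end{prop}

\begin{proof}
Let $n$ be the least value of $|u|_w$ over the non-neutral words $u\in\cL(Y)$.
By Lemma~\ref{L:decoding}, we have $n\geq 1$.
Call \emph{tail} of a word containing $w$ its suffix that starts at the last occurrence of $w$.
Let $j$ be the least length of the tail of a non-neutral word $u$ with $|u|_w=n$, and put
\[
Z=\{u\in\cL(Y)\mid |u|_w=n\text{ and the tail of $u$ has length }j\}.
\]

A proper prefix of a word $u\in Z$ either has fewer occurrences of $w$, or has as many and a shorter tail.
In both cases it is neutral.
Proposition~\ref{P:inequality}, applied to the set of prefixes of $u$, thus gives $m_Y(u)\geq 0$.
Since $Z$ contains a non-neutral word, we get
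\[
m_Y(Z)>0.
\]
Next, a word of $Q_n$ with a suffix in $Z$ has exactly $n$ occurrences of $w$ and the same tail as this suffix, so it belongs to $Z$.
In other words, $Q_n\setminus Z$ is suffix-closed, and Proposition~\ref{P:inequality} gives
\[
m_Y(Q_n\setminus Z)\geq 0.
\]
By Lemma~\ref{L:transfer}, it follows that $m_X(\cL_{<n}(X))=m_Y(Q_n)>0$.
So $\cL(X)$ contains a non-neutral word of length less than $n$, whereas every non-neutral word $u\in\cL(Y)$ satisfies $|u|\geq|u|_w\geq n$.
\end{proof}

\section{$S$-adic characterization of minimal dendric shifts}\label{S:characterization}

\subsection{$S$-adic representations}

Let $\cS$ be a family of return morphisms from $\cA^*$ to $\cA^*$ and let $\bsigma=(\sigma_n)_{n\geq 0}$ be a sequence in $\cS$.
We write $\sigma_{[n,N)}=\sigma_n\circ\cdots\circ\sigma_{N-1}$ and we assume that $\max_{a}|\sigma_{[0,N)}(a)|$ tends to infinity.
Let $\cL^{(n)}$ be the set of factors of the words $\sigma_{[n,N)}(a)$, with $N>n$ and $a\in\cA$, and let $X^{(n)}$ be the set of points of $\cA^\Z$ whose factors all lie in $\cL^{(n)}$.
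By compactness, $X^{(n)}$ is a shift space and $X^{(n)}=\sigma_n\cdot X^{(n+1)}$.
The sequence $\bsigma$ is called an \emph{$\cS$-adic representation} of $X^{(0)}$.

It is \emph{primitive} if, for each $n$, there is $N>n$ such that every letter occurs in $\sigma_{[n,N)}(b)$ for all $b\in\cA$.
In that case, as is well known, every $X^{(n)}$ is a minimal shift over $\cA$.
Indeed, $\cL^{(n)}$ contains $\cA$, and each word of $\cL^{(n)}$ occurs in all the words $\sigma_{[n,N)}(b)$ for some $N$.
It then occurs in every point of $X^{(n)}$, since such a point is a concatenation of these words.

\subsection{The two graphs and the proof of the characterization}

\begin{defi}
The vertices of $\cG^L(\cS)$ (resp., $\cG^R(\cS)$) are the trees on $\cA$.
Each left (resp., right) valid triplet $(T',\sigma,T)$ with $\sigma\in\cS$ gives an edge from $T'$ to $T$ with label $\sigma$.
\end{defi}

An infinite path labeled by $\bsigma$ in $\cG^L(\cS)$ is thus a sequence of trees $(T_n)_{n\geq 0}$ such that all the triplets $(T_n,\sigma_n,T_{n+1})$ are left valid.

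\begin{prop}\label{P:paths}
For an $\cS$-adic representation $\bsigma$, the following are equivalent.
\begin{enumerate}
\item The graph $G^L(X^{(0)})$ is connected.
\item Every $X^{(n)}$ is over $\cA$ and $\bsigma$ labels an infinite path in $\cG^L(\cS)$.
\item All the graphs $G^L(X^{(n)})$ are connected.
\end{enumerate}
The same holds on the right.
\end{prop}

\begin{proof}
Assume the first item and let $T_0$ be a spanning tree of $G^L(X^{(0)})$.
Given a spanning tree $T_n$ of $G^L(X^{(n)})$, Lemma~\ref{L:image} gives $T_n\subseteq\sigma_n^L(G^L(X^{(n+1)}))$.
Lemma~\ref{L:lifting} then provides a spanning tree $T_{n+1}$ of $G^L(X^{(n+1)})$ such that $(T_n,\sigma_n,T_{n+1})$ is left valid.
This defines an infinite path, and each $X^{(n)}$ is over $\cA$ because $G^L(X^{(n)})$ is connected.

Assume the second item and let $(T_n)_{n\geq 0}$ be the path.
For $N\geq n$, the graph $G^L_0(X^{(N)})$ is complete, so it contains $T_N$.
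Using (V1) and Lemma~\ref{L:image} $N-n$ times, we get $T_n\subseteq G^L_{N-n}(X^{(n)})$.
As $N$ is arbitrary, $G^L(X^{(n)})$ contains $T_n$.
This proves the third item, which contains the first.
\end{proof}

We are now ready to prove the two results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{T:connected}]
The condition is necessary by Lemma~\ref{L:dendric connected}.
Conversely, assume that $G^L(X)$ and $G^R(X)$ are connected.
By Proposition~\ref{P:paths}, every $X^{(n)}$ is over $\cA$ and all the graphs $G^L(X^{(n)})$ and $G^R(X^{(n)})$ are connected.
If $\cL(X)$ contained a non-neutral word, Proposition~\ref{P:descent} would give non-neutral words of strictly decreasing lengths in $\cL(X^{(1)}),\cL(X^{(2)}),\dots$, which is impossible.
So all the words of $\cL(X)$ are neutral, and $X$ is dendric by Proposition~\ref{P:inequality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
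Assume that $\bsigma$ is primitive and labels the two paths.
Every $X^{(n)}$ is then a minimal shift over $\cA$.
The graphs $G^L(X)$ and $G^R(X)$ are connected by Proposition~\ref{P:paths}, so $X$ is dendric by Theorem~\ref{T:connected}.

Assume now that $X$ is a minimal dendric shift over $\cA$.
By Lemma~\ref{L:dendric connected} and Proposition~\ref{P:paths}, $\bsigma$ labels the two paths and every $X^{(n)}$ is over $\cA$.
It remains to check primitivity.

By Lemma~\ref{L:decoding}, if $v,v'\in\cL(X^{(n+1)})$ and $\hsigma_n(v)$ occurs in $\hsigma_n(v')$, then $v$ occurs in $v'$.
Minimality thus passes from $X^{(n)}$ to $X^{(n+1)}$, and all these shifts are minimal.
For $N>n$ and $b\in\cA$, the word
\[
u=\hsigma_n\circ\cdots\circ\hsigma_{N-1}(b)
\]
belongs to $\cL(X^{(n)})$ and has length greater than $N-n$.
For fixed $n$ and large $N$, it therefore contains every letter, whatever $b$ is.
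Finally, if $\sigma$ is a return morphism for $w$ and $v\neq\eps$, then $w$ is a prefix of $\sigma(v)w$, hence of a power of $\sigma(v)$.
So $\hsigma(v)$ and $\sigma(v)$ contain the same letters.
By induction, $u$ and $\sigma_{[n,N)}(b)$ contain the same letters, and $\bsigma$ is primitive.
\end{proof}

\begin{rem}\label{R:alphabet}
The morphism $0\mapsto 0$, $1\mapsto 01$ is a dendric return morphism for $0$.
Repeating it gives a non-primitive representation of the shift reduced to the point $\cdots 000\cdots$.
This shift is minimal and its extension graphs are single edges.
The first item of Theorem~\ref{T:main} must therefore require that $X$ be over $\cA$.
\end{rem}

\section{Future work}

The dendricity of the morphisms is used only once, to obtain $n\geq 1$ in the proof of Proposition~\ref{P:descent}.
Both theorems thus remain true if, for each $\sigma\in\cS$, the words of $\cL(\sigma)$ that avoid $w$ are merely assumed to be neutral in $\cL(\sigma)$.

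Some hypothesis of this kind is needed.
As observed by \citet[Section~5]{GL}, the image of a Sturmian shift under the return morphism $0\mapsto 0110$, $1\mapsto 011$ is not dendric, although its two graphs are connected.
This morphism is not an automorphism of the free group.
We do not know whether Theorem~\ref{T:connected} holds for every family of return morphisms that are automorphisms of the free group on $\cA$.

\end{document}
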